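\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}\newtheorem{rem}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Concave disks without OGCs and brake orbits]{Strongly concave disks without orthogonal geodesic chords and the number of brake orbits in a convex well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\ge2$ we construct an open set of metrics on the $N$-disk which make the boundary strongly concave and admit no orthogonal geodesic chord. They satisfy the hypotheses of the multiplicity theorem from which Giamb\`o, Giannoni and Piccione deduce Seifert's conjecture on brake orbits, so that theorem is false. We then prove two results on the conjecture itself. Near a nondegenerate minimum of the potential, the optimal lower bound for the number of brake orbits of bounded period is $\min\{N,3\}$. If the period is unrestricted, Seifert's bound $N$ holds on every strictly convex reversible energy hypersurface whose brake orbits are nondegenerate, without any assumption of central symmetry. The general conjecture is not decided here.
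\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection*{Orthogonal geodesic chords}
Let $(\overline\Omega,g)$ be a Riemannian disk of dimension $N\ge2$. An \emph{orthogonal geodesic chord} (\textbf{OGC}) is a nonconstant geodesic which meets $\partial\Omega$ orthogonally at its two ends and otherwise lies in the interior $\Omega$. If it also touches $\partial\Omega$ in between, it is called a \emph{weak} OGC (\textbf{WOGC}).

Bos \cite{bos} proved that a convex disk has at least $N$ OGCs, and he gave a nonconvex plane domain which has none. Convexity can be replaced by the absence of chords that are orthogonal to the boundary at one end and tangent to it at the other \cite{OT}.

For applications to mechanics the relevant disks are the \emph{strongly concave} ones, for which the Hessian of the distance from $\partial\Omega$ is positive definite on $T\partial\Omega$. Giamb\`o, Giannoni and Piccione have stated three theorems on such disks. According to \cite{GGP10} there is one OGC if there are no WOGCs, and according to \cite{GGP15} there are two. The main theorem of \cite{GGP} (Theorem~3.6 there) asserts that there are $N$, under the following assumption, in which the length bound has to exceed a constant determined by the disk.
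\begin{itemize}
\item[(T)] Some point $x_0\in\Omega$ lies on no geodesic chord, of length below the given bound, which is tangent to $\partial\Omega$ at one end and tangent or orthogonal at the other.
\end{itemize}
It is suggested in \cite{GGP} that (T) may be unnecessary. Our first result shows that the optimal lower bound is zero, with or without (T).

\begin{teo}\label{thm:A}
For every $N\ge2$ there are a smooth compact domain $\overline\Omega\subset\R^N$, strictly star-shaped about the origin, and a smooth conformally Euclidean metric $g$ such that:
\begin{itemize}
\item[(a)] $(\overline\Omega,g)$ is strongly concave;
\item[(b)] $(\overline\Omega,g)$ has no OGC and no WOGC;
\item[(c)] no geodesic in $\overline\Omega$ issuing from the origin is tangent to $\partial\Omega$. In particular \emph{(T)} holds with $x_0=0$, for every length bound.
\end{itemize}
The same is true of all smooth metrics sufficiently $C^1$-close to $g$.
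\end{teo}

Hence the three statements on strongly concave disks quoted above are false in every dimension. The result of \cite{OT} is not affected.

\subsection*{Brake orbits and Seifert's conjecture}
Let $V$ be a smooth function on a Riemannian $N$-manifold. A \emph{brake orbit} is a nonconstant solution of $\frac{\mathrm D}{\mathrm dt}\dot q=-\nabla V(q)$ whose velocity vanishes at two instants. Seifert \cite{seifert} conjectured that if $E$ is a regular value of $V$ and the well $\{V\le E\}$ is a disk, then there are at least $N$ brake orbits of energy $E$. Orbits are always counted by their images. The harmonic oscillator with incommensurable frequencies has exactly $N$.

One orbit always exists \cite{seifert,bolotin}. There are $N$ under a pinching condition \cite{szulkin}, for wells close to rotationally symmetric ones \cite{OT}, and for even convex potentials \cite{LZ}. In \cite{GGP} the whole conjecture, and in \cite{GGP15} the case $N=2$, are derived from the statements which Theorem~\ref{thm:A} disproves. Those derivations therefore do not stand.

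One may hope to repair the minimax argument, which would give $N$ orbits with an a priori bound on their length. A test case is the bottom of a well, where Weinstein's theorem \cite{weinstein} gives $N$ \emph{periodic} orbits of bounded period on each low energy level. For brake orbits the right number is different.

\begin{teo}\label{thm:B}
\emph{(a)} Let $q_0$ be a nondegenerate local minimum of $V$, with $V(q_0)=0$. There is $T>0$ such that, for all small $E>0$, the component of $\{V\le E\}$ containing $q_0$ carries at least $\min\{N,3\}$ brake orbits of energy $E$ and period at most $T$.

\emph{(b)} Let $N\ge3$, and on the Euclidean space $\R^{N-2}\times\R\times\R$ let
\begin{equation}\label{eq:V}
V(x,y,z)=\tfrac12|x|^2+2y^2+8z^2+y^2z+\tfrac1{16}\,y\,|x|^2 .
\end{equation}
For every $T>2\pi$ there is $E_T>0$ such that, for $0<E<E_T$, the component of $\{V\le E\}$ containing the origin is a convex disk with exactly three brake orbits of energy $E$ and period at most $T$.
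\end{teo}

So for $N\ge4$ any proof of the conjecture has to produce orbits whose length cannot be bounded locally uniformly in the system, even for convex wells. Our third result is of this kind.

Write $R(q,p)=(q,-p)$ on $\R^{2N}$, and let $L=\{p=0\}$. A brake orbit on an $R$-invariant hypersurface is a closed characteristic which meets $L$. We call it \emph{nondegenerate} if no eigenvalue of its linearized Poincar\'e map is a root of unity.

\begin{teo}\label{thm:C}
Let $\Sigma\subset\R^{2N}$ be a smooth compact connected $R$-invariant hypersurface with positive definite second fundamental form. If all brake orbits on $\Sigma$ are nondegenerate, then there are at least $N$ of them.
\end{teo}

This applies to $\Sigma=\{\frac12|p|^2+V(q)=E\}$ whenever $\Hess V>0$ on the well, with $V$ not necessarily even. It also covers Hamiltonians which are not quadratic in $p$.

The closest earlier results assume $\Sigma=-\Sigma$. These are the theorem of C.~Liu and Zhang \cite{LZ}, which needs no nondegeneracy, and the nondegenerate dynamically convex case, for which see \cite{KKK,LX}. The nondegenerate bound is stated in \cite{KKK} without central symmetry. However, P.~Liu and Xie \cite[\S1.2]{LX} point out that the argument there does not prove it, because time reversal fixes the even iterates. Those iterates are the main difficulty below.

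We neither prove nor disprove Seifert's conjecture for nonconvex wells, or for convex wells with degenerate brake orbits.

\subsection*{A brief overview of the proofs}
For Theorem~\ref{thm:A} we start from the idea of Bos's plane example. We build, in every dimension, a Euclidean domain in which no segment is normal to the boundary at both ends, and in which normal rays graze the boundary only along concave directions. A conformal change in a thin collar then makes the boundary strongly concave, and it deflects these rays too little to create a chord.

Theorem~\ref{thm:B}(b) is an averaging computation for the $1:2:4$ resonance, whose cubic normal form is classical \cite{vdA}. We repeat the lowest frequency $N-2$ times, and choose the coupling so that no short brake orbit involves these $N-2$ modes. Part (a) uses the fact that the critical points come in pairs, as in \cite{GGP16}.

For Theorem~\ref{thm:C} we use Clarke's dual functional. If there are finitely many brake orbits, we show that all its sublevels are mod $2$ homology spheres. The idea of obtaining such a statement from the Smith inequality and the recurrence of iterates is due to \c{C}ineli, Ginzburg and G\"urel \cite{CGG}, in the case of closed Reeb orbits. An index jump of the type introduced in \cite{LongZhu,LZ} shows that the dimension of these spheres grows by at least $N$ across certain short intervals of action. Finally, we prove by equivariant localization that each orbit contributes at most $1$ to this growth, even when the iterate involved is fixed by time reversal.

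\section{Preliminaries: terminology and basic facts}

\subsection{Bad segments}
Let $K\subset\R^N$ be a compact domain, possibly with singular boundary points, and let $d$ be the Euclidean distance from $\partial K$ inside $K$.

\begin{defin}
A segment $[p,q]\subset K$, whose ends are distinct smooth points of $\partial K$, is \emph{bad} if it is orthogonal to $\partial K$ at $p$, and at $q$ it is either orthogonal, or tangent with $\Hess d(q)(q-p,q-p)\le0$.
\end{defin}

A limit of bad segments is bad, provided that its ends are distinct and the domains converge smoothly near them.

\subsection{Brake arcs}\label{sub:arcs}
A \emph{brake arc} of duration $t>0$ is a nonconstant solution on $[0,t]$ with zero momentum at both ends. By reversibility, a brake orbit $\gamma$ of least period $2a$ has exactly two points $P\ne Q$ with zero momentum, and it takes time $a$ to go from one to the other. Its brake arcs are the arcs $\gamma^k_P$ and $\gamma^k_Q$ of duration $ka$, $k\ge1$, which start at $P$ and at $Q$. Time reversal exchanges these two arcs if $k$ is odd, and fixes each of them if $k$ is even.

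\subsection{Smith theory}\label{sub:smith}
Cohomology has coefficients in $\F$. Let $G=\mathbb Z_2$, and write $H_G^*(\mathrm{pt})=\F[\mathsf w]$ for the Borel cohomology of a point. We use the following facts about a finite $G$-CW pair $(Y,Z)$; see \cite[Ch.~VII, \S1]{bredon}.
\begin{itemize}
\item[(S1)] The restriction $H_G^*(Y,Z)\to H^*(Y^G,Z^G)\otimes\F[\mathsf w]$ becomes an isomorphism when $\mathsf w$ is inverted.
\item[(S2)] $\dim H^*(Y^G,Z^G)\le\dim H^*(Y,Z)$. If equality holds, then $G$ acts trivially on $H^*(Y,Z)$.
\end{itemize}

\section{The counterexample and proof of Theorem \ref{thm:A}}

\subsection{A plane region with four cusps}
Let $D_1^\pm$ be the open discs of radius $4$ centered at $(-1,\pm4)$, and let $D_2^\pm$ be the open discs of radius $\frac14$ centered at $(1,\pm\frac14)$. They are pairwise disjoint, and their boundaries are orthogonal to the unit circle. Consecutive discs are tangent at the four \emph{vertices}
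\[
(\pm1,0),\qquad(\tfrac{15}{17},\pm\tfrac8{17}).
\]
Let $Y$ be the closed unit disc with these four discs removed.

\begin{lem}\label{lem:Y}
\emph{(i)} Each ray from the origin meets $\partial Y$ once. Except at the vertices the intersection is transverse, and it is orthogonal only for the directions $(-1,\pm4)$ and $(4,\pm1)$.

\emph{(ii)} A segment in $Y$ with one end at a vertex lies on a line through the origin.

\emph{(iii)} $Y$ contains no bad segment.
\end{lem}

\begin{proof}
The region $Y$ is an ideal quadrilateral of the Poincar\'e disc, with the origin in its interior. A line is orthogonal to a circle only if it passes through the center. This gives (i). A segment as in (ii) lies on the common tangent of two of the discs, and that line passes through the origin.

We have $\Hess d>0$ in the direction tangent to each arc of $\partial Y$. So a bad segment would be orthogonal at both ends. It would then be the part of the segment joining two centers which lies outside the two discs. For consecutive discs this part is a single point. For $D_1^+$ and $D_2^-$ it contains the point $(\frac45,\frac7{40})$, which belongs to $D_2^+$, so it is not contained in $Y$. The remaining pair is symmetric to this one.
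\end{proof}

\subsection{Rounding, rotating and twisting}
Near a vertex take Cartesian coordinates $(\sigma,\tau)$ centered at the vertex, in which the old origin is $(1,0)$. Locally
\[
Y=\{\sigma\ge0,\ -f_2(\sigma)\le\tau\le f_1(\sigma)\},
\]
where $f_i(0)=f_i'(0)=0$ and $f_i''>0$. For small $\eps>0$ replace this set by $\{\sigma\ge\sigma_0,\ -h_2(\sigma)\le\tau\le h_1(\sigma)\}$. Here $0<\sigma_0<\eps$, and the $h_i$ are smooth for $\sigma>\sigma_0$ and satisfy:
\begin{itemize}
\item $h_i=f_i$ for $\sigma\ge2\eps$, and $h_i=\sqrt{\sigma-\sigma_0}$ near $\sigma_0$;
\item $h_i'>0$;
\item $h_i''\le0$ for $\sigma\le\eps$, and $h_i''>0$ for $\sigma>\eps$.
\end{itemize}
To obtain them, first modify $f_i$ slightly to the right of $\eps$ so that its second derivative vanishes to infinite order at $\eps$. Then continue it concavely to the left, with $\sigma_0$ close to $\eps$.

Doing this at the four vertices, symmetrically about the horizontal axis, gives a smooth region $Y_\eps$. We put $Y_0=Y$. On the new arcs the scalar product of the outer normal $(-h_i',\pm1)$ with the position vector $(\sigma-1,\pm h_i)$ is positive. Hence $Y_\eps$ is strictly star-shaped for $\eps>0$.

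\begin{lem}\label{lem:local}
Each vertex has a neighborhood, independent of $\eps$, which contains no bad segment of $Y_\eps$.
\end{lem}

\begin{proof}
Near the vertex every outer normal has negative $\sigma$-component. So $\sigma$ increases along a segment $[p,q]$ which is orthogonal at $p$, and the segment cannot be orthogonal at $q$.

Suppose that it is tangent at $q$. If $\sigma(q)>\eps$, it is not bad, because $h_i''>0$. If $\sigma(q)\le\eps$, it lies in the convex set $Y_\eps\cap\{\sigma\le\eps\}$ and in a supporting line of that set. It is then tangent to the boundary at $p$, a contradiction.
\end{proof}

Rotate $Y_\eps$ about the horizontal axis to obtain the solid
\[
K_{0,\eps}=\big\{(s,w)\in\R\times\R^{N-1}:(s,|w|)\in Y_\eps\big\}.
\]
The singular set of $\partial K_{0,0}$ consists of the two \emph{tips} $\pm e_1$ and of the \emph{rim}, swept out by the other two vertices. Each normal line of $K_{0,\eps}$ lies in a plane containing the axis, and such a plane cuts $K_{0,\eps}$ in a copy of $Y_\eps$. Hence the bad segments of $K_{0,\eps}$ are those of these plane sections.

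For $\eps>0$ the axis is bad. We remove it by turning one tip. Take a vector field on the unit sphere which is supported in a small neighborhood of $e_1$, and which near $e_1$ generates the rotations of the $(e_1,e_2)$-plane. Let $\psi_\delta$ be its flow, and put
\[
\Psi_\delta(x)=|x|\,\psi_\delta\big(x/|x|\big),\qquad K_{\delta,\eps}=\Psi_\delta(K_{0,\eps}).
\]
For small $\delta$, the map $\Psi_\delta$ is a rotation in a fixed neighborhood of $e_1$, and it is the identity near $-e_1$ and near the rim. It sends rays to rays, so $K_{\delta,\eps}$ is smooth and strictly star-shaped for $\eps>0$. We call \emph{caps} the two parts of $\partial K_{\delta,\eps}$ which come from the modified arcs at $(\pm1,0)$.

\begin{prop}\label{prop:K}
For suitable $\delta,\eps>0$, the domain $K=K_{\delta,\eps}$ has no bad segment.
\end{prop}

\begin{proof}
\emph{Step 1. For each small $\delta>0$ there is $\eps(\delta)\in(0,\delta)$ such that $K_{\delta,\eps(\delta)}$ has no bad segment $[p,q]$ of length at least $1$ with $p$ in a cap.}

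Otherwise let $\eps\to0$ and pass to a limit. We obtain a segment $[p,q]\subset K_{\delta,0}$ with $p$ a tip and $q\in\partial K_{\delta,0}\setminus\{p\}$. The tangent cone at a tip is the ray towards the origin, so $q$ is the boundary point on the opposite ray. Since $\delta>0$, this point is close to the other tip but different from it. By Lemma~\ref{lem:Y}(i), $q$ is a smooth point at which the segment is neither tangent nor orthogonal. This is impossible for a limit of bad segments.

\emph{Step 2.} Suppose that $K_n=K_{\delta_n,\eps(\delta_n)}$ has a bad segment $[p_n,q_n]$, for some sequence $\delta_n\to0$. We may assume that $p_n\to p$ and $q_n\to q$, so that $[p,q]\subset K_{0,0}$ has its ends on the boundary. Since $\mathrm d\Psi_\delta$ tends uniformly to the identity, $[p,q]$ lies in a plane containing the axis. There are four cases.

\emph{Case 1: $p=q$.} This point cannot be smooth, because near a smooth point the inner normals of $K_n$ remain in the interior for a uniform length. Near a singular point, $K_n$ is congruent to a piece of $K_{0,\eps(\delta_n)}$, and Lemma~\ref{lem:local} gives a contradiction.

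\emph{Case 2: $p\ne q$, and both are smooth points.} Then $[p,q]$ is bad, against Lemma~\ref{lem:Y}(iii).

\emph{Case 3: $p\ne q$, and one of them is on the rim.} By Lemma~\ref{lem:Y}(ii), the other end has direction $(-15,\pm8)$ in the plane section. By Lemma~\ref{lem:Y}(i), it is a smooth point at which the segment is neither tangent nor orthogonal. This is again impossible.

\emph{Case 4: $p\ne q$, and one of them is a tip.} Then $[p,q]$ is the axis. So $p_n$ tends to a tip, and the normal at $p_n$ tends to the direction of the axis. Near a tip and outside the cap, the normals are almost perpendicular to the axis. Hence $p_n$ lies in a cap for large $n$, contradicting Step 1.
\end{proof}

\subsection{Making the boundary strongly concave}
\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\overline\Omega=K$ be given by Proposition~\ref{prop:K}. Fix $C>\max_{\partial K}\|\Hess d\|$. Fix also a smooth function $\chi$ with $-1\le\chi'\le0$, $\chi'(0)=-1$ and $\chi=0$ on $[1,\infty)$. For large $n$ put
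\[
g_n=\exp\!\big(-\tfrac{2C}n\,\chi(nd)\big)\,|\mathrm dx|^2,\qquad b_n=-C\chi'(nd).
\]
Thus $0\le b_n\le C$, with $b_n=C$ on $\partial K$ and $b_n=0$ where $d\ge1/n$. A $g_n$-geodesic $c$, parameterized by Euclidean arc length, satisfies
\begin{equation}\label{eq:geo}
\ddot c=b_n\big(\nabla d-\langle\nabla d,\dot c\rangle\,\dot c\big).
\end{equation}
In a fixed collar of $\partial K$ it follows that
\begin{equation}\label{eq:dd}
(d\circ c)''=\Hess d(\dot c,\dot c)+b_n\big(1-\langle\nabla d,\dot c\rangle^2\big).
\end{equation}
The right side is positive where $c$ is tangent to $\partial K$. So each $g_n$ satisfies (a), which is a $C^1$-open condition on the metric.

It suffices to show that, for some $n$, every smooth metric within $C^1$-distance $1/n$ of $g_n$ satisfies (b) and (c). If not, there are such metrics $\tilde g_n$ and nonconstant $\tilde g_n$-geodesics $c_n\colon[0,\ell_n]\to K$, parameterized by Euclidean arc length, which along a subsequence are all of one of two types:
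\begin{itemize}
\item[(I)] $c_n$ is $\tilde g_n$-orthogonal to $\partial K$ at both ends;
\item[(II)] $c_n(0)=0$, and $c_n$ is tangent to $\partial K$ at $\ell_n$.
\end{itemize}
The metrics $\tilde g_n$ converge uniformly to the Euclidean metric, and $c_n$ satisfies \eqref{eq:geo} and \eqref{eq:dd} up to errors $O(1/n)$. In particular $\ddot c_n$ is uniformly bounded. We may therefore assume that $\ell_n\to\ell\in(0,\infty]$, and that $c_n$ converges in $C^1_{\mathrm{loc}}$ to a curve $c\colon[0,\ell)\to K$. This curve is straight wherever it lies in the interior of $K$.

We claim that $c$ is straight throughout. Otherwise let $[0,s_0]$, with $0<s_0<\ell$, be the largest initial interval on which it is straight. Then $c(s_0)\in\partial K$. Since $c$ is of class $C^1$ and stays in $K$, it is tangent to $\partial K$ at $s_0$. For type (II) this contradicts strict star-shapedness.

For type (I), the segment $[c(0),c(s_0)]$ is not bad, so $\Hess d(\dot c,\dot c)>0$ at $s_0$. By \eqref{eq:dd} and $b_n\ge0$, the functions $(d\circ c_n)''$ have a uniform positive lower bound on a fixed neighborhood of $s_0$. Thus $d\circ c$ is strictly convex there, and it vanishes only at $s_0$. So $c$ is straight on both sides of $s_0$, and hence across $s_0$. This contradiction proves the claim.

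It follows that $\ell<\infty$, and that the final points and velocities of the $c_n$ converge to those of the segment $c$. For type (I), $c$ is a bad segment. For type (II), it is a radial segment tangent to $\partial K$. Both are impossible.
\end{proof}

\begin{rem}
The example is a Jacobi metric. Continue the conformal factor beyond $\partial K$ as a function of the signed distance which falls steeply to zero, and write it as $E-V$. Then $K$ is a strongly concave inner parallel set of the well $\{V\le E\}$. This well does have a brake orbit, but the orbit leaves $K$ and re-enters it between its two rest points.
\end{rem}

\begin{rem}
The following comment is not needed for our results. The set $\Lambda_*$ used in \cite{GGP} consists of curves which pass close to $\partial\Omega$ and avoid a ball around $x_0$. The deformation argument there needs a flow which preserves $\Lambda_*$ and decreases the energy along its whole frontier. We find no construction of such a flow along the part of the frontier where the curves touch the ball.
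\end{rem}

\section{Short brake orbits and proof of Theorem \ref{thm:B}}

In this section we put $E=\eps^2$ and rescale the position by the factor $1/\eps$. The energy becomes $1$, and the system tends to a harmonic oscillator as $\eps\to0$. At a rest point the acceleration is bounded away from zero. Hence the durations of brake arcs have a positive lower bound independent of $\eps$. As $\eps\to0$, brake arcs of bounded duration subconverge to brake arcs of the oscillator.

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
Take normal coordinates at $q_0$ in which $\Hess V(q_0)=W=\operatorname{diag}(\omega_j^2)$. The rescaled brake arcs, reparameterized on $[0,1]$, and their durations are the critical points $(u,\tau)\in H^1([0,1],\R^N)\times(0,\infty)$ of
\[
\mathcal S_\eps(u,\tau)=\int_0^1\Big[\frac1{2\tau}\,g_{\eps u}(u',u')+\tau\big(1-\eps^{-2}V(\eps u)\big)\Big]\mathrm ds .
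\]
On bounded sets this functional extends smoothly to $\eps=0$.

Divide the frequencies into commensurability classes. Consider a class with $n$ members, counted with multiplicity. Choose $\tau_0>0$ such that $\omega_j\tau_0\in\pi\mathbb Z$ for these frequencies; this then fails for all the others. The critical points of $\mathcal S_0$ with $\tau$ near $\tau_0$ form a sphere $Z\cong S^{n-1}$, on which $\tau=\tau_0$.

This critical manifold is nondegenerate. Indeed, the Hessian is Fredholm, and an element $(v,\sigma)$ of its kernel satisfies
\[
v''+\tau_0^2Wv=-2\tau_0\sigma Wu,\qquad v'(0)=v'(1)=0 .
\]
Multiplying by $u$ and integrating gives $\sigma=0$. The linearized energy condition then says that $v$ is tangent to $Z$.

By the Lyapunov--Schmidt reduction \cite[Ch.~2]{AM}, for small $\eps$ the critical points of $\mathcal S_\eps$ near $Z$ are those of its restriction $F$ to a nearby embedded sphere $S^{n-1}$. They are all the brake arcs of duration close to $\tau_0$. By Section~\ref{sub:arcs}, each brake orbit which occurs gives exactly two critical points of $F$, and they have the same value.

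If $n\ge2$ and only one orbit occurred, then $F$ would be constant, and would have infinitely many critical points. Suppose that $n\ge3$ and that only two orbits occur. Then $F$ has two minima, two maxima and no other critical point. The complement of the maxima is connected, but it is the disjoint union of the open basins of the two minima. This is a contradiction.

Thus the class yields at least $\min\{n,3\}$ orbits. Different classes yield different orbits, since they converge to mutually orthogonal subspaces. Summing over the classes proves (a).
\end{proof}

\subsection{A well with three short orbits}
\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
The potential \eqref{eq:V} is strictly convex near the origin. The rescaled equations are
\[
\ddot x+x=-\tfrac\eps8\,xy,\qquad
\ddot y+4y=-\eps\big(2yz+\tfrac1{16}|x|^2\big),\qquad
\ddot z+16z=-\eps y^2 .
\]
If a solution starts at rest, then $x(t)$ is a multiple of $x(0)$, so we may treat $x$ as a scalar. Let $(\xi,\eta,\zeta)$ be the initial point, and put $\mu=|\eta|+\xi^2$. On bounded time intervals, Gronwall's inequality gives
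\begin{equation}\label{eq:approx}
x=\xi\big(\cos t+O(\eps)\big),\qquad y=\eta\cos2t+O(\eps\mu),\qquad z=\zeta\cos4t+O(\eps).
\end{equation}

\emph{Claim. For fixed $m\ge1$ and small $\eps$, there are exactly six brake arcs whose duration $\tau$ satisfies $|\tau-m\pi|\le\frac14$.}

For a solution of $\ddot u+\omega^2u=-\eps f$ with $\dot u(0)=0$, the condition $\dot u(\tau)=0$ reads
\begin{equation}\label{eq:voc}
\omega\,u(0)\sin\omega\tau+\eps\int_0^\tau\cos\big(\omega(\tau-t)\big)f(t)\,\mathrm dt=0 .
\end{equation}
One of $\xi,\eta,\zeta$ is bounded away from zero. Therefore $\tau=m\pi(1-\eps\kappa/4)$ with $\kappa$ bounded. The functions $\cos^2t\,\cos2t$ and $\cos^22t\,\cos4t$ both have mean value $\frac14$. Insert \eqref{eq:approx} in \eqref{eq:voc} and divide by $\eps m\pi/4$. We obtain
\begin{align}
\xi\,\Big[\kappa-\tfrac18\eta+O\big(\eps(\mu+|\kappa|)\big)\Big]&=0,\label{eq:1}\\
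4\kappa\eta-2\eta\zeta-\tfrac1{16}\xi^2&=O(\eps\mu),\label{eq:2}\\
16\kappa\zeta-\eta^2&=O\big(\eps(\mu^2+|\kappa|)\big),\label{eq:3}
\end{align}
together with the energy condition $\frac12\xi^2+2\eta^2+8\zeta^2=1+O(\eps)$. All the error terms are smooth functions of $(\eps,\xi,\eta,\zeta,\kappa)$.

Let first $\eps=0$. If $\xi\ne0$, then $\kappa=\eta/8$, and $\eta\ne0$ by \eqref{eq:2}. Now \eqref{eq:3} gives $\zeta=\eta/2$, and \eqref{eq:2} gives $\xi^2=-8\eta^2$, which is impossible. Hence $\xi=0$, and there are six solutions:
\begin{itemize}
\item[($\alpha$)] two with $\eta=\kappa=0$ and $\zeta^2=\frac18$;
\item[($\beta$)] four with $\eta^2=\frac13$, $\zeta^2=\frac1{24}$ and $\kappa=\zeta/2$.
\end{itemize}
By compactness, for small $\eps$ every solution is close to one of these.

At a solution ($\beta$) we have $\eta^2=32\kappa^2$, so $\kappa\ne\eta/8$. Thus \eqref{eq:1} forces $\xi=0$ nearby. Divide \eqref{eq:2} by $\eta$. At $\eps=0$ the remaining three equations are given by the map
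\[
(\eta,\zeta,\kappa)\longmapsto\big(4\kappa-2\zeta,\ 16\kappa\zeta-\eta^2,\ 2\eta^2+8\zeta^2\big),
\]
whose Jacobian at ($\beta$) is $-384\,\eta\zeta\ne0$. So each of the four solutions continues uniquely.

Near a solution ($\alpha$), the number $\zeta$ is bounded away from zero, while $\mu$ and $\kappa$ are small. Then \eqref{eq:2} gives $\xi^2\le C|\eta|$, so that $\mu\le C|\eta|$. Next, \eqref{eq:3} gives $|\kappa|\le C\eta^2$. If $\xi\ne0$, then \eqref{eq:1} yields $|\eta|\le C(\eta^2+\eps|\eta|)$. This implies $\eta=0$ and hence $\xi=0$, a contradiction. So $\xi=0$. Now \eqref{eq:2} reads $\eta\,(4\kappa-2\zeta+O(\eps))=0$, and so $\eta=0$. We are left with the exact harmonic oscillation along the $z$-axis, which gives two arcs. The Claim is proved.

Iterating the six arcs with $m=1$ gives six arcs for each $m$. So, for bounded $m$ and small $\eps$, the six initial points do not depend on $m$. They are the rest points of three brake orbits, whose periods are at most $2\pi+O(\eps)$.

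Conversely, consider a brake orbit of period $2a\le T$. For small $\eps$ the number $a$ is close to a positive multiple of $\pi/4$. Hence $4a$ is close to $m\pi$ for some $m\le2T/\pi$, and the orbit is one of these three.
\end{proof}

\section{The functional framework in the convex case}

From now on $\Sigma$ is as in Theorem~\ref{thm:C}. We may assume that it has only finitely many brake orbits.

After a translation along $L$, the origin lies inside $\Sigma$. Let $H$ be the positively $2$-homogeneous function which equals $1$ on $\Sigma$, and let $H^*$ be its Legendre transform. Both are $R$-invariant, strongly convex and smooth away from $0$, and both have Lipschitz gradient. We parameterize characteristics by $\dot z=J\nabla H(z)$, where $J(q,p)=(p,-q)$. Durations of brake arcs will be called \emph{critical values}, and all other positive numbers are \emph{regular}. The critical values form a discrete set.

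\subsection{The dual functional and its sublevels}
Let $\cE$ be the space of all $u=(u_q,u_p)\in L^2([0,1],\R^{2N})$ with $\int_0^1u_p=0$. These are the velocities of the paths with both ends in $L$. Put
\[
\cG(u)=\int_0^1H^*(-Ju)\,\mathrm ds,\qquad
\cA(u)=\int_0^1\Big(\int_0^su_p\Big)\cdot u_q(s)\,\mathrm ds,
\]
\[
X_t=\{u\in\cE:\cG(u)<t\cA(u)\}\qquad(t>0).
\]
Let $z$ be a primitive of $u$ with ends in $L$. The Euler equation of $\cG-t\cA$ is $\nabla H^*(-Ju)=tz+c$ with $c\in L$. So the rays of nonzero critical points correspond to the brake arcs of duration $t$ on $\Sigma$. This is Clarke's dual principle; see \cite{ekeland}.

The functions $u_{j,e}(s)=(e\sin\pi js,\ e\cos\pi js)$, with $j\in\mathbb Z\setminus\{0\}$ and $e\in\R^N$, span $\cE$. They diagonalize $\cA$, with $\cA(u_{j,e})=\|u_{j,e}\|^2/(2\pi j)$.

The group $G=\mathbb Z_2$ acts by the time reversal $\cR u(s)=-Ru(1-s)$. It preserves $\cG$ and $\cA$, and $\cR u_{j,e}=(-1)^ju_{j,e}$. The doubling map $u_{j,e}\mapsto u_{2j,e}$ is an isometry of $\cE$ onto $\cE^G$. It preserves $\cG$ and halves $\cA$. Hence it identifies
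\begin{equation}\label{eq:fix}
X_{t/2}\cong X_t^G,
\end{equation}
and it sends $\gamma_P^k$ to $\gamma_P^{2k}$.

Given a brake arc $z$ of duration $t$, put $B(s)=\Hess H(z(s))>0$. Consider the self-adjoint eigenvalue problem
\begin{equation}\label{eq:eig}
-J\dot w=\lambda B(s)w .
\end{equation}
The \emph{index} $i(z)$ is the number of its eigenvalues in $(0,1)$, under the conditions $w(0),w(t)\in L$.

\begin{lem}\label{lem:morse}
Let $s<t$ be regular, with at most one critical value between them. Up to equivariant homotopy equivalence, $X_t$ is obtained from $X_s$ by attaching one disk of dimension $i(z)$ for each brake arc $z$ with duration in $(s,t)$. The group $G$ permutes the disks as it permutes the arcs, and acts linearly on the invariant ones. Under \eqref{eq:fix}, the fixed part of the disk of $\gamma_P^{2k}$ is the disk of $\gamma_P^k$.

There is at least one brake orbit. If $a$ is the least critical value, then $X_a=\emptyset$ and the arcs of duration $a$ have index $0$.
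\end{lem}

\begin{proof}
We use the finite dimensional reduction of \cite{EH}. Fix a large $T$, and let $\cE_l$ be spanned by the $u_{j,e}$ with $1\le j\le l$. For $l$ large and even, and for $0\le t\le T$, the functional $\cG-t\cA$ is strongly convex along $\cE_l^\perp$. For $x\in\cE_l$, let $f_t(x)$ be its minimum on $x+\cE_l^\perp$.

The minimizer is unique, equivariant, and locally Lipschitz in $(t,x)$. So $f$ has a locally Lipschitz gradient, and its critical points in $x$ correspond to those of $\cG-t\cA$. The projection $X_t\to\{f_t<0\}$ has convex fibers and an equivariant section, so it is an equivariant homotopy equivalence.

Where $f_t\le0$ and $x\ne0$, we have $\partial_tf_t=-\cA<0$. Hence the equation $f_{\psi(x)}(x)=0$ defines an invariant function $\psi$ on an open subset of the unit sphere of $\cE_l$. It has a locally Lipschitz gradient, and its sublevels $\{\psi\le t\}$, $t<T$, are compact. The set $\{f_t<0\}$ is the cone over $\{\psi<t\}$, without its vertex. The critical points of $\psi$ at level $t$ are the brake arcs of duration $t$. On $\cE_l^G$, the function $\psi$ is twice the corresponding function for $\cE_{l/2}$.

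A critical point $u$ is continuous and nowhere zero. The equation for the minimizer is therefore smooth in a $C^0$-neighborhood of $u$. Its linearization is invertible in $L^2$ by strong convexity, and then in $C^0$, because solutions with continuous data are continuous. By the implicit function theorem, $\psi$ is smooth near its critical points. Its Hessian has the index of the second variation of $\cG-t\cA$, and its nullity is smaller by one, since the radial direction is removed.

The derivatives of the eigenfunctions of \eqref{eq:eig} with $\lambda\ne0$ diagonalize the second variation, which on them has the sign of $\lambda^2-\lambda$. So the index is $i(z)$. An eigenfunction with $\lambda=1$ extends by reflection to a periodic solution of the linearized equation. By nondegeneracy it lies in the span of $z$ and $\dot z$. Since $\dot z(0)\notin L$, it is a multiple of $z$.

Thus all critical points of $\psi$ are nondegenerate, and equivariant Morse theory \cite{wasserman} gives the first part of the lemma. The second part holds because $\psi$ attains its minimum.
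\end{proof}

For regular $t$ put
\[
\cH(t)=H^*(\cE,X_t),\qquad \beta(t)=\dim\cH(t).
\]
By Lemma~\ref{lem:morse}, the facts of Section~\ref{sub:smith} apply to these pairs. If $t$ is regular then so is $t/2$, and (S2) and \eqref{eq:fix} give
\begin{equation}\label{eq:smith}
\beta(t/2)\le\beta(t).
\end{equation}
Since $\beta=1$ on $(0,a)$, it follows that $\beta\ge1$ everywhere.

\begin{lem}\label{lem:bar}
If $t'>t+a$, then the restriction $\cH(t')\to\cH(t)$ is zero.
\end{lem}

\begin{proof}
For $0<\lambda<1$, let $u*_\lambda v$ be the velocity of the path which follows a primitive of $u$ during $[0,\lambda]$, and then a primitive of $v$ during $[\lambda,1]$. We have
\[
\cG(u*_\lambda v)=\frac{\cG(u)}\lambda+\frac{\cG(v)}{1-\lambda},\qquad
\cA(u*_\lambda v)=\cA(u)+\cA(v).
\]
Fix $v\in X_{t'-t}$, which is nonempty, and put $\lambda_0=t/t'$. For $u\in X_t$, first deform $u$ through $u*_\lambda0$, with $\lambda$ decreasing from $1$ to $\lambda_0$. Then deform it through $\big((1-\theta)u\big)*_{\lambda_0}(\theta v)$, with $0\le\theta\le1$. By the formulas above, both deformations take place in $X_{t'}$. They contract $X_t$ to the point $0*_{\lambda_0}v$.
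\end{proof}

\subsection{The indices of the iterates}
The next lemma is a form of Bott's formula \cite{bott}; compare \cite{ekeland,LZ}.

\begin{lem}\label{lem:bott}
Let $\gamma$ be a brake orbit.

\emph{(i)} The difference $i(\gamma_P^k)-i(\gamma_Q^k)$ is zero for odd $k$, and it has the same value for all even $k$.

\emph{(ii)} There are finitely many numbers $\theta_l$ with the following property. If $k$ is even and all the $k\theta_l/2\pi$ are sufficiently close to integers, then
\[
i(\gamma_P^{k+1})-i(\gamma_P^{k-1})\ge N+1 .
\]
\end{lem}

\begin{proof}
Let $z$ parameterize $\gamma$, with $z(0)=P$ and least period $2b$. Let $I(\theta)$ be the number of eigenvalues in $(0,1)$ of \eqref{eq:eig}, for complex functions with $w(s+2b)=e^{i\theta}w(s)$. It does not depend on the choice of $P$.

The eigenfunctions counted by $i(\gamma_P^k)$ are the $2kb$-periodic ones which are fixed by $w\mapsto Rw(-\,\cdot\,)$. The complex $2kb$-periodic eigenfunctions split according to the values $\theta=2\pi j/k$, and this involution exchanges $\theta$ and $-\theta$. Hence
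\begin{equation}\label{eq:bott}
i(\gamma_P^k)=i(\gamma_P^1)+\sum_{0<j<k/2}I(2\pi j/k)+
\begin{cases}0,&k\text{ odd},\\ c_P,&k\text{ even},\end{cases}
\end{equation}
where $c_P$ is the contribution of $\theta=\pi$ and does not depend on $k$. Time reversal gives $i(\gamma_P^1)=i(\gamma_Q^1)$, and (i) follows.

The eigenvalues depend continuously on $\theta$. For $\theta\in(0,\pi)$, the number $0$ is not an eigenvalue, and $1$ is an eigenvalue exactly when $e^{i\theta}$ is a Floquet multiplier. So $I$ is locally constant on $(0,\pi)$, except at finitely many points $\theta_l$. Let $I_0$ be its value on the first interval of constancy.

Let $k$ be even, with each $k\theta_l/2\pi$ close to an integer $n_l$. The number of $j\ge1$ with $2\pi j/(k+1)<\theta_l$ is $n_l$. The number of those with $2\pi j/(k-1)<\theta_l$ is $n_l-1$. The two sums in \eqref{eq:bott}, for $k+1$ and for $k-1$, have $k/2$ and $k/2-1$ terms. Thus they have equally many terms in each interval of constancy except the first, where the former has one more. Therefore
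\[
i(\gamma_P^{k+1})-i(\gamma_P^{k-1})=I_0 .
\]

It remains to see that $I_0\ge N+1$. The substitution $w=e^{i\theta s/2b}v$ turns \eqref{eq:eig} into the periodic problem
\[
-J\dot v-\tfrac{\theta}{2b}\,iJv=\lambda Bv .
\]
To first order in $\theta$, an eigenvalue at $\theta=0$ splits according to the signature of the Hermitian form $\int(-iJv)\cdot\bar v$ on its eigenspace. The eigenspace of $0$ consists of the constants, and there the signature is $(N,N)$. The eigenspace of $1$ is spanned by $z$ and $\dot z$, and there the signature is $(1,1)$, because $Jz\cdot\dot z=2$. So for small $\theta>0$, the interval $(0,1)$ receives $N$ eigenvalues from $0$ and one from $1$.
\end{proof}

\section{Homology spheres and proof of Theorem \ref{thm:C}}

\subsection{Recurrence}\label{sub:rec}
Let $a_1,\dots,a_n$ be the half periods of the brake orbits, so that $a=\min a_j$. Let $m$ be the number of orbits with $a_j=a$, and let $\gamma$ be one of them. Fix $\eps>0$ such that $4\eps<a$, and $4\eps<a_j-a$ whenever $a_j>a$.

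We call $A=ka$ a \emph{recurrence time} if:
\begin{itemize}
\item $k$ is even and satisfies the condition of Lemma~\ref{lem:bott}(ii) for $\gamma$;
\item each $a_j$ has a multiple in $(A-\eps,A+\eps)$.
\end{itemize}
These conditions hold when an orbit of a translation of a torus returns close to its starting point. So every sufficiently long interval of positive numbers contains a recurrence time.

For a recurrence time $A$, the critical values in $[A-a-2\eps,\,A+a+2\eps]$ are the following. Each orbit has exactly one multiple of its half period in $(A-\eps,A+\eps)$. The only others are $A\pm a$, which are attained by odd iterates of the $m$ shortest orbits and by no other arc.

\begin{prop}\label{prop:sphere}
We have $\beta(t)=1$ for all regular $t$.
\end{prop}

\begin{proof}
Let $A$ be a recurrence time. By Lemma~\ref{lem:bar} and the exact sequence of a triple, there is an equivariant injection
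\begin{equation}\label{eq:inj}
\cH(A+\eps)\hookrightarrow H^*(X_{A+a+2\eps},X_{A+\eps}).
\end{equation}
The space on the right has a basis of $2m$ brake arcs, which $G$ permutes freely. In particular $\beta(A+\eps)\le2m$.

Let $U$ be an open interval of regular values, so that $\beta$ is constant on $U$. For large $j$, the interval $2^jU$ contains a point $A+\eps$ as above. By \eqref{eq:smith}, $\beta\le2m$ on $U$. Hence $\beta$ has a finite maximum $\beta_*$.

Now choose $U$ on which $\beta=\beta_*$, and choose $t=A+\eps\in2^jU$ with $j\ge1$. By \eqref{eq:smith} we have $\beta(t/2)=\beta(t)=\beta_*$. By (S2), the group $G$ acts trivially on $\cH(t)$. So the image of \eqref{eq:inj} consists of invariant elements, and $\beta_*\le m$.

On the other hand, for $t$ slightly larger than $a$, the space $X_t$ is homotopy equivalent to $2m$ points. So $\beta_*\ge2m-1$. Therefore $m=\beta_*=1$.
\end{proof}

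\subsection{The jump at a critical value}
Let $\nu(t)$ be the degree in which the one-dimensional space $\cH(t)$ lies. For a critical value $c$, let $c_-<c<c_+$ be nearby regular values, and consider the exact sequence
\begin{equation}\label{eq:les}
\cH^*(c_-)\xrightarrow{\ r_c\ }H^*(X_{c_+},X_{c_-})\longrightarrow\cH^{*+1}(c_+).
\end{equation}
The middle term has dimension at most $2$. So exactly one orbit, say $\alpha$, has arcs of duration $c$. Call them $\alpha_P^k$ and $\alpha_Q^k$, and let $e_P,e_Q$ be the corresponding basis of the middle term. By dimension count, \eqref{eq:les} is a short exact sequence. Comparing degrees,
\begin{equation}\label{eq:deg}
\big\{i(\alpha_P^k),\,i(\alpha_Q^k)\big\}=\big\{\nu(c_-),\,\nu(c_+)-1\big\}.
\end{equation}

If $k$ is odd, the two indices agree, and so $\nu(c_+)=\nu(c_-)+1$. In this case the image of $r_c$ is a line which is invariant under the exchange of $e_P$ and $e_Q$. Thus
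\begin{equation}\label{eq:diag}
\operatorname{Im}r_c=\F\,(e_P+e_Q)\qquad\text{for odd }k .
\end{equation}
If $k$ is even, the two indices may differ, and \eqref{eq:deg} alone does not bound the jump.

\begin{prop}\label{prop:jump}
At every critical value $c$ we have $\nu(c_+)\le\nu(c_-)+1$.
\end{prop}

\begin{proof}
Suppose not. Then $k$ is even, and by \eqref{eq:deg} we can name the rest points so that
\begin{equation}\label{eq:wrong}
\nu(c_-)=i(\alpha_Q^k)<i(\alpha_P^k).
\end{equation}
Consider the Borel version of $r_c$,
\[
H_G^*(\cE,X_{c_-})\longrightarrow H_G^*(X_{c_+},X_{c_-}).
\]
Since $\cH(c_-)$ is one-dimensional, the source is generated over $\F[\mathsf w]$ by a single class, of degree $\nu(c_-)$. Both arcs are fixed by $G$, so the target is the direct sum of the relative Borel cohomologies of their two disks. The $P$-summand vanishes in degrees below $i(\alpha_P^k)$. By \eqref{eq:wrong}, the $P$-component of the map is therefore zero.

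Invert $\mathsf w$ and apply (S1), \eqref{eq:fix} and Lemma~\ref{lem:morse}. It follows that the $P$-component of $r_{c/2}$ is zero, that is,
\[
\operatorname{Im}r_{c/2}=\F\,e_Q .
\]
If $k/2$ is odd, this contradicts \eqref{eq:diag}. If $k/2$ is even, it shows that $\nu((c/2)_-)=i(\alpha_Q^{k/2})$, and this is less than $i(\alpha_P^{k/2})$ by Lemma~\ref{lem:bott}(i). So \eqref{eq:wrong} holds again at $c/2$. After finitely many halvings we reach an odd iterate, and a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $A=ka$ be a large recurrence time. The critical values $A-a$ and $A+a$ are attained by the odd iterates $k-1$ and $k+1$ of $\gamma$. By \eqref{eq:deg} and the list of critical values in Section~\ref{sub:rec},
\[
\nu(A-\eps)=i(\gamma_P^{k-1})+1,\qquad \nu(A+\eps)=i(\gamma_P^{k+1}).
\]
Lemma~\ref{lem:bott}(ii) gives $\nu(A+\eps)-\nu(A-\eps)\ge N$. The interval $(A-\eps,A+\eps)$ contains one critical value for each of the $n$ brake orbits. By Proposition~\ref{prop:jump}, each of them increases $\nu$ by at most $1$. Hence $n\ge N$.
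\end{proof}

\begin{rem}
Each critical value is attained by only one orbit. So if a hypersurface as in Theorem~\ref{thm:C} has finitely many brake orbits, their actions are pairwise incommensurable.
\end{rem}

\begin{thebibliography}{99}

\bibitem{vdA} E.~van der Aa, \emph{First order resonances in three-degrees-of-freedom systems}, Celestial Mech. 31 (1983), 163--191.

\bibitem{AM} A.~Ambrosetti, A.~Malchiodi, \emph{Perturbation Methods and Semilinear Elliptic Problems on $\R^n$}, Birkh\"auser, 2006.

\bibitem{bolotin} S.~V.~Bolotin, \emph{Libration motions of natural dynamical systems}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1978), no.~6, 72--77.

\bibitem{bos} W.~Bos, \emph{Kritische Sehnen auf Riemannschen Elementarraumst\"ucken}, Math. Ann. 151 (1963), 431--451.

\bibitem{bott} R.~Bott, \emph{On the iteration of closed geodesics and the Sturm intersection theory}, Comm. Pure Appl. Math. 9 (1956), 171--206.

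\bibitem{bredon} G.~E.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{CGG} E.~\c{C}ineli, V.~L.~Ginzburg, B.~Z.~G\"urel, \emph{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, arXiv preprint, 2024.

\bibitem{ekeland} I.~Ekeland, \emph{Convexity Methods in Hamiltonian Mechanics}, Springer, 1990.

\bibitem{EH} I.~Ekeland, H.~Hofer, \emph{Convex Hamiltonian energy surfaces and their periodic trajectories}, Comm. Math. Phys. 113 (1987), 419--469.

\bibitem{GGP10} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Existence of orthogonal geodesic chords on Riemannian manifolds with concave boundary and homeomorphic to the $N$-dimensional disk}, Nonlinear Anal. 73 (2010); arXiv:1003.3846.

\bibitem{GGP15} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Multiple brake orbits in $m$-dimensional disks}, Calc. Var. Partial Differential Equations 54 (2015); arXiv:1503.05805.

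\bibitem{GGP16} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Functions on the sphere with critical points in pairs and orthogonal geodesic chords}, J. Differential Equations 260 (2016); arXiv:1503.06176.

\bibitem{OT} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Multiple orthogonal geodesic chords in nonconvex Riemannian disks using obstacles}, Calc. Var. Partial Differential Equations 57 (2018), art.~117; arXiv:1807.00887.

\bibitem{GGP} R.~Giamb\`o, F.~Giannoni, P.~Piccione, \emph{Multiple orthogonal geodesic chords and a proof of Seifert's conjecture on brake orbits}, arXiv:2002.09687, version of June 2022.

\bibitem{KKK} J.~Kim, S.~Kim, M.~Kwon, \emph{Equivariant wrapped Floer homology and symmetric periodic Reeb orbits}, Ergodic Theory Dynam. Systems 42 (2022); arXiv:1811.08099.

\bibitem{LZ} C.~Liu, D.~Zhang, \emph{Seifert conjecture in the even convex case}, Comm. Pure Appl. Math. 67 (2014); arXiv:1303.6752.

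\bibitem{LX} P.~Liu, D.~Xie, \emph{Multiplicity of brake Reeb orbits on real prequantization bundles}, arXiv:2610.29917.

\bibitem{LongZhu} Y.~Long, C.~Zhu, \emph{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. 155 (2002), 317--368.

\bibitem{seifert} H.~Seifert, \emph{Periodische Bewegungen mechanischer Systeme}, Math. Z. 51 (1948), 197--216.

\bibitem{szulkin} A.~Szulkin, \emph{An index theory and existence of multiple brake orbits for star-shaped Hamiltonian systems}, Math. Ann. 283 (1989), 241--255.

\bibitem{wasserman} A.~G.~Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969), 127--150.

\bibitem{weinstein} A.~Weinstein, \emph{Normal modes for nonlinear Hamiltonian systems}, Invent. Math. 20 (1973), 47--57.

\end{thebibliography}

\end{document}
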